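\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\abs}[1]{\left\vert{#1}\right\vert}
\newcommand{\norm}[1]{\left\Vert{#1}\right\Vert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Nematic configurations around a spherical particle:\\
uniqueness, and defects at every anchoring strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We strengthen both limit theorems of Alama, Bronsard and Lamy for the Landau--de Gennes energy outside a ball with homeotropic anchoring. For large particles they found exactly one point defect, assuming strong anchoring and axial symmetry. We treat every anchoring strength. The limit of axially symmetric minimizers has at most one defect, which lies within $1.52$ radii of the center. The defect is present above a critical anchoring strength, and it appears discontinuously. For strong anchoring the limit is unique up to a reflection, and axial symmetry can be replaced by invariance under one rotation. For sufficiently weak anchoring no symmetry is needed. For small particles there is exactly one equilibrium of finite energy. We show that its Saturn ring is a single circle, and we find the optimal rate of convergence to the limit.
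\end{abstract}

\section{Introduction}

A sphere which holds the molecules of a nematic perpendicular to its surface cannot be matched smoothly with a uniform alignment far away. Computations \cite{LPCS,Stark} show three ways in which the material resolves this conflict. It may form a defect ring around the equator (the Saturn ring), or a point defect next to the sphere (the dipole). If the anchoring is weak, it may also stay smooth and give up the anchoring along a band of the surface. Alama, Bronsard and Lamy \cite{ABL} justified the first two pictures, for very small and very large particles respectively. We work with their model.

Let $B$ be the unit ball of $\mathbb R^3$, let $\Omega=\mathbb R^3\setminus\overline B$, and let $\mathcal S_0$ be the space of symmetric traceless $3\times3$ matrices. The bulk potential is
\[
f(Q)=-\frac a2\tr(Q^2)-\frac b3\tr(Q^3)+\frac c4\tr(Q^2)^2+C_0,\qquad a\ge0,\quad b,c>0,
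\]
normalized by $\min f=0$. Its zero set $\mathcal U_*$ consists of the tensors
\[
Q_n=s_*\Big(n\otimes n-\frac13I\Big),\quad n\in\mathbb S^2,\qquad s_*=\frac{b+\sqrt{b^2+24ac}}{4c}.
\]
Put $Q_\infty=Q_{e_z}$ and $Q_s=Q_{e_r}$. For a particle of radius $r_0$, an elastic constant $L$ and an anchoring strength $W\in(0,\infty]$, the rescaled energy is
\begin{equation}\label{F}
F_{\kappa,w}(Q)=\int_\Omega\Big(\frac12\abs{\nabla Q}^2+\kappa^2f(Q)\Big)+\frac w2\int_{\partial B}\abs{Q-Q_s}^2,
\qquad \kappa=\frac{r_0}{\sqrt L},\quad w=\frac{r_0W}{L}.
\end{equation}
It is defined on $Q_\infty+\mathcal H$. Here $\mathcal H$ is the space of maps $u$, with values in any Euclidean space, such that $\nabla u$ and $u/\abs x$ belong to $L^2(\Omega)$. For $w=\infty$ the surface term is replaced by the constraint $Q=Q_s$ on $\partial B$. An \emph{equilibrium} is a weak solution $Q\in Q_\infty+\mathcal H$, of finite energy, of
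\begin{equation}\label{EL}
\Delta Q=\kappa^2\nabla f(Q)\ \text{ in }\Omega,\qquad w^{-1}\partial_rQ=Q-Q_s\ \text{ on }\partial B.
\end{equation}

A map is \emph{invariant} under $R\in O(3)$ if $Q(Rx)=RQ(x)R^T$, or $n(Rx)=Rn(x)$ for a vector field. It is \emph{axially symmetric} if it is invariant under every $R\in O(3)$ that fixes $e_z$. This is the class used in \cite{ABL}: the tensor is rotation invariant and has $e_\theta$ as an eigenvector.

Later work on this geometry has dealt with the Saturn ring around large particles under an extra mirror symmetry \cite{ABGL}, with the far field of minimizers \cite{ABLV}, and with biaxial disclinations in an axially symmetric ansatz \cite{HY}. Whether minimizers inherit the symmetry of the problem was asked in \cite{ABL}, and is described as unknown in \cite{ABLV}. For tensors of unit norm \emph{inside} a ball, with no bulk potential, the analogous question was recently settled with computer assistance \cite{DSZ2}.

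\paragraph*{The small particle limit.}
By \cite[Theorem~1]{ABL}, equilibria converge locally uniformly, as $\kappa\to0$, to
\begin{gather*}
Q_{0,w}=\alpha(r)\Big(e_r\otimes e_r-\frac13I\Big)+\beta(r)\Big(e_z\otimes e_z-\frac13I\Big),\\
\alpha=\frac{s_*w}{(3+w)r^3},\qquad \beta=s_*\Big(1-\frac{w}{(1+w)r}\Big).
\end{gather*}
If $w>\sqrt3$, then $\alpha=\beta$ at exactly one radius $r_w>1$. Every meridian half-plane then contains a uniaxial point of the equilibrium close to the equatorial circle of that radius \cite[Corollary~11]{ABL}. Our first result describes the equilibrium itself.

\begin{thm}\label{thm:small}
There are $\kappa_0,C>0$, depending only on $a,b,c$, such that the following holds for $0<\kappa\le\kappa_0$ and all $w\in(0,\infty]$.
\begin{enumerate}
\item[(i)] There is exactly one equilibrium $Q$. It minimizes $F_{\kappa,w}$, it is axially symmetric, and it is invariant under the reflection $z\mapsto-z$.
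\item[(ii)] $C^{-1}\big(\frac{w}{1+w}\big)^{3/2}\kappa\le\norm{Q-Q_{0,w}}_{L^\infty(\Omega)}\le C\kappa$.
\item[(iii)] Let $\Sigma\subset\overline\Omega$ be the set where the largest eigenvalue of $Q$ is not simple. Fix $\delta>0$ and let $\kappa$ be small in terms of $\delta$. If $w\le\sqrt3-\delta$, then $\Sigma$ is empty. If $w\ge\sqrt3+\delta$, then $\Sigma$ is one equatorial circle, of radius $r_w+O(\kappa)$.
\end{enumerate}
\end{thm}

The proof rests on a bound for $\kappa^2\sqrt{f(Q)}$ in $L^1$, valid for all equilibria.

\paragraph*{The large particle limit.}
As $\kappa\to\infty$, the relevant energy is
\[
E_w(n)=\int_\Omega\abs{\nabla n}^2+w\int_{\partial B}\big(1-(n\cdot e_r)^2\big),\qquad
n\in\mathcal A=\{n\in e_z+\mathcal H:\abs n=1\},
\]
because $F_{\kappa,w}(Q_n)=s_*^2E_w(n)$. For $w=\infty$ the constraint is $n=e_r$ on $\partial B$ or $n=-e_r$ on $\partial B$. If $\sigma$ is the reflection $z\mapsto -z$, the \emph{reflected field} $-\sigma n(\sigma x)$ has the same energy as $n$. A \emph{defect} is a point of $\overline\Omega$ where $n$ is discontinuous.

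Theorem~2 of \cite{ABL} assumes $W=\infty$. It says that a subsequence of axially symmetric minimizers converges to a field with exactly one defect. Our main result is the following extension.

\begin{thm}\label{thm:large}
There are absolute constants $p_*>1$ and $w_c\in(1,\infty)$ with the following properties. Let $\kappa_j\to\infty$ and $w_j\to w\in(0,\infty]$, and let $Q_j$ minimize $F_{\kappa_j,w_j}$ among axially symmetric maps. Then a subsequence converges strongly in $Q_\infty+\mathcal H$ to $Q_n$, where $n$ minimizes $E_w$ among axially symmetric fields. Away from defects the convergence is locally uniform in $\Omega$, and in $\overline\Omega$ if $w_j\equiv\infty$. Moreover:
\begin{enumerate}
\item[(i)] For every $w$, the field $n$ has \textbf{at most one defect} $p$. It lies on the axis, and
\[
p_*\le\abs p\le p^*:=\frac{4\sqrt6+\sqrt{15}}{9}<1.52 .
\]
\item[(ii)] If $w>w_c$, there is exactly one defect. At $w=w_c$ the energy $E_w$ has an axially symmetric minimizer with a defect and another one without.
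\item[(iii)] If $w=\infty$, then $n$ is unique up to reflection. The conclusions remain true if $Q_j$ minimizes among maps that are only invariant under \textbf{one rotation} $R\neq I$ about the vertical axis, for instance the half-turn.
\item[(iv)] If $w\le1$, then $n$ is unique and has no defect. The conclusions remain true if $Q_j$ minimizes among \textbf{all} maps.
\end{enumerate}
\end{thm}

In (iii) and (iv) the whole sequence therefore converges, up to reflections in (iii). Case (iii) includes the limit $r_0\to\infty$ with $L$ and $W$ fixed. By (i) and (ii), the defect does not emerge gradually from the surface as the anchoring grows: it appears at a positive distance. For comparison, the computations of \cite{LPCS,Stark} give $\abs p$ between about $1.2$ and $1.3$ for strong anchoring.

The count in \cite{ABL} comes from reflecting the director on components of $\{n_3\ne0\}$. When $w$ is finite the boundary values are unknown, and such a reflection may increase the surface energy. We correct it by truncating with the radial field, which costs no elastic energy thanks to Lin's null Lagrangian \cite{Lin}. The position of the defect is bounded by a barrier taken from the two-dimensional dipole, which served as a starting point for trial fields in \cite{LPCS}. The use of Wirtinger's inequality on horizontal circles in (iii) is a known device; see \cite{SS,DSZ1} and \cite[Theorem~B]{DSZ2}. So is the factorization of a positive component in (iv); see \cite{INSZ}.

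Theorem~\ref{thm:large} does not settle the full conjecture of \cite{ABL}, that the dipole is minimizing among all fields. For strong anchoring, Remark~\ref{rem:sym} shows that any other minimizer could have no symmetry except one vertical mirror plane. We also do not know whether defects are absent for \emph{all} $w<w_c$.

Section~\ref{sec:first} contains estimates for equilibria and the passage to the director model. Theorem~\ref{thm:small} is proved in Section~\ref{sec:small}, and Theorem~\ref{thm:large} in Section~\ref{sec:large}.

\paragraph{Notations:} Cylindrical coordinates are $(\rho,\theta,z)$, with frame $(e_\rho,e_\theta,e_z)$. We write $\rho=r\sin\varphi$, $z=r\cos\varphi$ and $e_r=x/r$. The letters $C,c_1,c_2$ denote positive constants which may change from line to line.

\section{First properties of equilibria and minimizers}\label{sec:first}

The direct method gives minimizers of $F_{\kappa,w}$ and $E_w$ in each symmetry class considered here. By the principle of symmetric criticality they solve the full Euler--Lagrange equations. We use two facts from \cite{ABL}.
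\begin{itemize}
\item Equilibria satisfy $\norm Q_{L^\infty}\le C(a,b,c)$ \cite[Lemma~5]{ABL}.
\item On $\mathcal U_*$, the Hessian of $f$ is positive definite in the normal directions \cite[proof of Proposition~7]{ABL}. Hence $\abs{\nabla f}^2\ge c_1f$ near $\mathcal U_*$.
\end{itemize}

Since $\tr(Q^4)=\frac12\abs Q^4$ and $2cs_*^2-bs_*=3a$, expanding the squares gives
\[
f(Q)=\frac{b}{2s_*}\Big|Q^2-\frac13\abs Q^2I-\frac{s_*}3Q\Big|^2+\Big(\frac c4-\frac{b}{12s_*}\Big)\Big(\abs Q^2-\frac23s_*^2\Big)^2 .
\]
The last coefficient is positive because $s_*\ge b/2c$. So $f=\abs P^2$ for a vector-valued polynomial $P$ of degree two. It follows that $\abs{\nabla f}\le C\sqrt f$ on bounded sets, and that
\begin{equation}\label{semiconvex}
f(Q+V)\ge f(Q)+\nabla f(Q)\cdot V-C\sqrt{f(Q)}\,\abs V^2\qquad\text{for all }Q,V\in\mathcal S_0 .
\end{equation}

\begin{prop}\label{prop:L1}
If $\kappa\le1$, every equilibrium satisfies $\kappa^2\int_\Omega\sqrt{f(Q)}\le C(a,b,c)$.
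\end{prop}

\begin{proof}
Let $e=\frac12\abs{\nabla Q}^2+\kappa^2f(Q)$ and $T_{ij}=e\delta_{ij}-\partial_iQ\cdot\partial_jQ$. By \eqref{EL} we have $\dv T=0$, so
\[
\dv(Tx)=\tfrac12\abs{\nabla Q}^2+3\kappa^2f(Q)\ge e .
\]
Integrate over $\{2<r<R\}$, and let $R\to\infty$ along a sequence for which $R\int_{\partial B_R}e\to0$. Interior gradient estimates give $e\le C$ on $\partial B_2$. Therefore
\begin{equation}\label{energybound}
\int_{r>2}e\le C .
\end{equation}

Set $g=\sqrt{f(Q)}=\abs{P(Q)}$. Kato's inequality gives, in the sense of distributions,
\[
\Delta g\ge\kappa^2\frac{\abs{\nabla f(Q)}^2}{2g}\mathbf 1_{\{g>0\}}-C\abs{\nabla Q}^2\ge c_1\kappa^2g-Ce .
\]
In the last step we used $\abs{\nabla f}^2\ge c_1f$ near $\mathcal U_*$, and $\sqrt f\le Cf$ elsewhere. Test with a cutoff $\eta$ that equals $1$ for $3\le r\le R$ and is supported in $\{2\le r\le2R\}$. Since $g\in L^2\cap L^\infty$,
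\[
\int g\,\Delta\eta\le C+CR^{-1/2}\norm g_{L^2}.
\]
Let $R\to\infty$ and use \eqref{energybound}.
\end{proof}

The next statement is the usual compactness argument, as in \cite{ABL,MZ}.

\begin{prop}\label{prop:compact}
Let $G\subset O(3)$ be a group fixing $e_z$, and let $w_j\to w\in(0,\infty]$.
\begin{enumerate}
\item[(a)] If $\kappa_j\to\infty$ and $Q_j$ minimizes $F_{\kappa_j,w_j}$ among $G$-invariant maps, then a subsequence converges strongly to $Q_n$, where $n$ minimizes $E_w$ among $G$-invariant fields.
\item[(b)] Minimizers of $E_{w_j}$ among $G$-invariant fields also converge strongly, along a subsequence, to such a field $n$.
\end{enumerate}
\end{prop}

\begin{proof}
For every $G$-invariant $m\in\mathcal A$ with $E_w(m)<\infty$,
\[
F_{\kappa_j,w_j}(Q_j)\le s_*^2E_{w_j}(m)\to s_*^2E_w(m).
\]
By Hardy's inequality a subsequence converges weakly, and its limit takes values in $\mathcal U_*$. Since $\Omega$ is simply connected, the limit is $Q_n$ for some $n\in H^1_{loc}(\Omega;\mathbb S^2)$ \cite{BZ}. As $\nabla n\in L^2$, the field $n$ differs from a constant by an element of $\mathcal H$. This constant is $\pm e_z$, and we choose the sign of $n$ so that $n\in\mathcal A$.

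For $R\in G$ we have $n(Rx)=\pm Rn(x)$. The sign is constant, and the value at infinity shows that it is $+$. If $w=\infty$, then $n\cdot e_r=\pm1$ on $\partial B$; this sign is constant because it belongs to $H^{1/2}$. Lower semicontinuity now gives $E_w(n)\le E_w(m)$. Taking $m=n$ shows that the Dirichlet integrals converge, so the convergence is strong. The proof of (b) is the same.
\end{proof}

For uniform convergence we rely on the small energy estimates of \cite{MZ,NZ}. They give the following. Suppose that uniformly bounded solutions of $\Delta Q_j=\kappa_j^2\nabla f(Q_j)$ converge strongly in $H^1_{loc}$ to $Q_n$, with $\kappa_j\to\infty$ and $\kappa_j^2f(Q_j)\to0$ in $L^1_{loc}$. Then they converge uniformly near every interior point where $n$ is smooth. Under a fixed smooth $\mathcal U_*$-valued Dirichlet condition, the same holds at the boundary. These estimates use only the equation, and they are applied to symmetric minimizers in the same way in \cite{ABL}. The condition on $f(Q_j)$ holds in Proposition~\ref{prop:compact}, because the energies converge.

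\section{Small particle: one equilibrium, one ring}\label{sec:small}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $Q$ be an equilibrium, and put $g=\sqrt{f(Q)}$.

\medskip\noindent\textbf{Step 1.} Uniqueness.

By Proposition~\ref{prop:L1} and the uniform bound, $\norm{\kappa^2g}_{L^{3/2}}\le C\kappa^{2/3}$. Also $\nabla f(Q)\in L^{6/5}$ and $\mathcal H\subset L^6$. So we may test \eqref{EL} with any $V\in\mathcal H$, of zero trace if $w=\infty$. With \eqref{semiconvex} and Sobolev's inequality we get
\[
F_{\kappa,w}(Q+V)-F_{\kappa,w}(Q)\ge\frac12\int_\Omega\abs{\nabla V}^2-C\int_\Omega\kappa^2g\abs V^2\ge\Big(\frac12-C\kappa^{2/3}\Big)\int_\Omega\abs{\nabla V}^2 .
\]
For small $\kappa$, every equilibrium is thus the unique minimizer. The problem is invariant under all $R\in O(3)$ with $Re_z=\pm e_z$, and (i) follows.

\medskip\noindent\textbf{Step 2.} The rate.

Now let $V=Q-Q_{0,w}$ and $M=\norm V_{L^\infty}$. The map $Q_{0,w}$ is harmonic and satisfies the boundary condition. Hence $\Delta V=\kappa^2\nabla f(Q)$, and $w^{-1}\partial_rV=V$ on $\partial B$.

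Let $N$ be the Newtonian potential of $\abs{\Delta V}\mathbf 1_\Omega$, and let $U(x)=N(x)+r^{-1}N(x/r^2)$. Then $U\in\mathcal H$ and $-\Delta U=\abs{\Delta V}$ in $\Omega$, while $\partial_rU=-N\le0$ on $\partial B$. The weak maximum principle, applied to $V\cdot A-U$ for each unit $A\in\mathcal S_0$, gives $\abs V\le U$. Thus
\[
M\le C\kappa^2\sup_x\int_\Omega\frac{g(y)}{\abs{x-y}}\,dy .
\]
Split the integral at $\abs{x-y}=R$. In the inner part use $g\le C\abs{Q-Q_\infty}\le C(\abs y^{-1}+M)$, and in the outer part use Proposition~\ref{prop:L1}. This gives
\[
M\le C(\kappa^2R+\kappa^2R^2M+R^{-1}).
\]
Choosing $R=c_1/\kappa$ with $c_1$ small, we obtain $M\le C\kappa$.

For the lower bound let $\mu=w/(1+w)$. For $r\ge2$ we have $\abs{Q_\infty}-\abs{Q_{0,w}}\ge c_1\mu/r$. The second square in the formula for $f$ then gives $g\ge c_2(c_1\mu/r-M)$. Put $R=c_1\mu/2M$. If $R\le4$, then $M\ge c_1\mu/8$ and we are done. Otherwise we integrate over $\{2<r<R\}$, and Proposition~\ref{prop:L1} gives $\kappa^2\mu R^2\le C$. This is the lower bound in (ii).

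\medskip\noindent\textbf{Step 3.} The ring.

The eigenvalues of $Q_{0,w}$ are $-\frac13(\alpha+\beta)$, which is the smallest and has eigenvector $e_\theta$, and
\[
\frac{\alpha+\beta}6\pm\frac12\sqrt{(\alpha-\beta)^2+4\alpha\beta\cos^2\varphi}\,.
\]
By Step 2, the square root is at most $C\kappa$ on $\Sigma$. The function $\beta-\alpha$ increases with $r$, and it equals $s_*(3-w^2)/((1+w)(3+w))$ at $r=1$. So $\Sigma$ is empty if $w\le\sqrt3-\delta$ and $\kappa$ is small.

If $w\ge\sqrt3+\delta$, then $\abs{r-r_w}+\abs{\varphi-\pi/2}\le C\kappa$ on $\Sigma$. Fix a small rectangle around $(r_w,\pi/2)$ in the $(r,\varphi)$-plane, away from $r=1$, whose size depends only on $\delta$. On it, interior estimates give $V=O(\kappa)$ in $C^1$, and the eigenvalue of $Q$ along $e_\theta$ is strictly the smallest. So $\Sigma$ is given by the two equations
\[
Q_{\rho z}=0,\qquad Q_{zz}-Q_{\rho\rho}=0 .
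\]
Up to $O(\kappa)$ in $C^1$, the left sides are $\alpha\sin\varphi\cos\varphi$ and $\beta-\alpha$. The first is therefore strictly monotone in $\varphi$. It is odd in $z$ by (i), so it vanishes exactly when $\varphi=\pi/2$. There the second is strictly increasing in $r$ and changes sign, so it has exactly one zero.
\end{proof}

\section{Large particle: zero or one defect}\label{sec:large}

Let $D=\{r>1,\ 0<\varphi<\pi\}$ be the meridian section of $\Omega$. Let $\Gamma=\{r=1,\ 0<\varphi<\pi\}$ and $D'=D\cup\Gamma$. We identify functions on $D$ with functions on $\Omega$ that do not depend on $\theta$. Integrals, $\dv$ and $\Delta$ are always three-dimensional.

As in \cite[\S4]{ABL}, the axially symmetric fields in $\mathcal A$ are the fields $n=\sin\psi\,e_\rho+\cos\psi\,e_z$ with
\[
\psi\in\mathcal X=\{\psi(\rho,z)\in\mathcal H:\ \rho^{-1}\sin\psi\in L^2(\Omega)\}.
\]
Their energy is
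\[
E_w(\psi)=\mathcal D(\psi)+w\int_{\partial B}\sin^2(\psi-\varphi),\qquad
\mathcal D(\psi)=\int_\Omega e(\psi),\qquad e(\psi)=\abs{\nabla\psi}^2+\frac{\sin^2\psi}{\rho^2}.
\]
The reflected field corresponds to $\psi^\sigma(\rho,z)=-\psi(\rho,-z)$.

In this section, a \emph{minimizer} means a minimizer of $E_w$ in $\mathcal X$ unless we say otherwise. Minimizers are smooth in $D'$ and analytic in $D$. They solve
\begin{equation}\label{eqpsi}
\Delta\psi=\frac{\sin\psi\cos\psi}{\rho^2}\ \text{ in }D,\qquad
\partial_r\psi=\frac w2\sin2(\psi-\varphi)\ \text{ on }\Gamma\ \text{ if }w<\infty .
\end{equation}

\begin{thm}\label{thm:count}
For every $w\in(0,\infty]$, a minimizer has at most one defect $p$, and it is smooth in the rest of $\Omega$. The defect lies on the axis, and $1<\abs p\le p^*$. The degree of $n$ on $\partial B_r$ is $\pm1$ for $r<\abs p$ and $0$ for $r>\abs p$. If there is no defect, this degree is always $0$.
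\end{thm}

We first prove two lemmas on truncation. The first is a one-sided form of the classical method of extremal fields.

\begin{lem}\label{lem:field}
Let $\zeta\le\hat\zeta$ be smooth functions from $D'$ to $[0,\pi]$. Let $V(x,t)$ be a smooth meridian vector field, defined for $\zeta(x)\le t\le\hat\zeta(x)$, such that
\begin{equation}\label{field1}
V(x,\zeta(x))=\nabla\zeta(x),\qquad \dv_xV+V\cdot\partial_tV\le\frac{\sin t\cos t}{\rho^2}.
\end{equation}
If $\psi\le\hat\zeta$ is locally Lipschitz in $D'$, then almost everywhere
\begin{equation}\label{pointwise}
e(\psi)-e(\min(\psi,\zeta))\ge\dv Y,\qquad Y=2\int_\zeta^{\max(\psi,\zeta)}V(x,t)\,dt .
\end{equation}
Suppose in addition that $\psi\in\mathcal X$ and
\begin{equation}\label{field2}
\rho\abs V\le C\sin t,\qquad\rho\,V\cdot e_\rho\le\sin t\cos t,\qquad V\cdot e_r\le0\ \text{ on }\Gamma .
\end{equation}
Then $\min(\psi,\zeta)\in\mathcal X$ and $\mathcal D(\min(\psi,\zeta))\le\mathcal D(\psi)$.
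\end{lem}

\begin{proof}
Both sides of \eqref{pointwise} vanish almost everywhere on $\{\psi\le\zeta\}$. On $\{\psi>\zeta\}$, write $V$ for $V(x,\psi)$. Then \eqref{field1} gives
\[
\dv Y\le2V\cdot\nabla\psi-\abs V^2-\abs{\nabla\zeta}^2+\frac{\sin^2\psi-\sin^2\zeta}{\rho^2}\le e(\psi)-e(\zeta).
\]
Under \eqref{field2} we have $\rho\abs Y\le C\psi^2$ and $\rho\,Y\cdot e_\rho\le\sin^2\psi$, and $Y\cdot e_r\le0$ on $\Gamma$. Let $\eta_0$ be a nondecreasing cutoff, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Multiply \eqref{pointwise} by $\eta=\eta_0(\rho/\delta)(1-\eta_0(r/R))$ and integrate by parts:
\[
\int_\Omega\eta\,\big[e(\psi)-e(\min(\psi,\zeta))\big]\ge-C\int_{\rho<2\delta}\frac{\sin^2\psi}{\rho^2}-C\int_{r>R}\frac{\psi^2}{\rho r}.
\]
The function $\psi^2/(\rho r)$ is integrable. Indeed $\psi\in\mathcal H$, $H^1(\mathbb S^2)\subset L^6(\mathbb S^2)$, and $1/\sin\varphi\in L^{3/2}(\mathbb S^2)$. Let $\delta\to0$ and $R\to\infty$.
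\end{proof}

We now define the barrier. Put
\[
m=p^*+\frac1{p^*}=\frac{8\sqrt6}9,\qquad\omega=\frac{e^{i\varphi}}r,\qquad G=1+m\omega+\omega^2=(\omega+p^*)(\omega+1/p^*).
\]
On $D'$ we have $\im G=(m+2\re\omega)\im\omega>0$, so we may set
\[
\bar\psi=\arg G\in(0,\pi).
\]
Then $\bar\psi=\varphi$ on $\Gamma$, and $\bar\psi\to0$ uniformly at infinity. On the axis, $\bar\psi=\pi$ for $-p^*<z<-1$, and $\bar\psi=0$ for $z<-p^*$ and for $z>1$.

\begin{lem}\label{lem:barrier}
\begin{enumerate}
\item[(a)] If $\psi\in\mathcal X$ is locally Lipschitz in $D'$, then $\mathcal D(\min(\psi,\varphi))\le\mathcal D(\psi)$.
\item[(b)] Every minimizer satisfies $\varphi-\pi\le\bar\psi^\sigma\le\psi\le\bar\psi\le\varphi$, and $\psi<\varphi$ in $D$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Replacing $\psi$ by $\min(\psi,\pi)$ does not increase $\mathcal D$. Then apply Lemma~\ref{lem:field} with $\zeta=\varphi$, $\hat\zeta=\pi$ and
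\[
V=\frac{\sin t}{\rho}(\cos t\,e_\rho-\sin t\,e_z).
\]
This is the axially symmetric form of the null Lagrangian in \cite{Lin}. We have $\dv_xV=0$, $\rho\abs V=\sin t$, and $\rho\,V\cdot e_r=\sin t\sin(\varphi-t)\le0$. So \eqref{field1} and \eqref{field2} hold.

(b) Let $\psi$ be a minimizer. Truncation by $\varphi$ does not increase the surface energy, so $\min(\psi,\varphi)$ is a minimizer by (a). It is therefore analytic in $D$. It cannot equal $\varphi$ on an open set, because $\varphi\notin\mathcal X$. Hence $\psi\le\varphi$.

The function $\bar\psi$ is harmonic in the two variables $(\rho,z)$, so $\Delta\bar\psi=\rho^{-1}\partial_\rho\bar\psi$. From $\partial_\rho\omega=i\omega^2$ we find
\[
\rho\,\partial_\rho\bar\psi=\frac{\sin\varphi}{r\abs G^2}\re\big(e^{2i\varphi}(m+2\omega)\overline G\big),\qquad
\sin\bar\psi\cos\bar\psi=\frac{\sin\varphi}{r\abs G^2}(m+2\re\omega)\re G .
\]
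Subtracting,
\begin{equation}\label{super}
\sin\bar\psi\cos\bar\psi-\rho\,\partial_\rho\bar\psi=\frac{2\sin^3\varphi}{r\abs G^2}\Big(m+\frac2r\Big(2-\frac1{r^2}\Big)\cos\varphi\Big)>0 .
\end{equation}
The sign holds because $\max_{0\le s\le1}2s(2-s^2)=m$. Thus $\bar\psi$ is a strict supersolution of the equation in \eqref{eqpsi}. We also have
\begin{equation}\label{gradbar}
-r\,\partial_r\bar\psi=\im\frac{\omega}{\omega+p^*}+\im\frac{\omega}{\omega+1/p^*}>0,\qquad
\frac{\rho\abs{\nabla\bar\psi}}{\sin\bar\psi}=\frac{\abs{m+2\omega}}{m+2\re\omega}\le\frac{m+2}{m-2}.
\end{equation}
In particular $\bar\psi<\varphi$ in $D$.

For $\bar\psi(x)\le t\le\varphi$ there is a unique $\lambda\in[1/r,1]$ with $\bar\psi(\lambda x)=t$. Define $V(x,t)=\lambda(\nabla\bar\psi)(\lambda x)$. This is the slope field of the dilates $\bar\psi(\lambda\,\cdot)$. Each dilate is a supersolution, which gives \eqref{field1}. Conditions \eqref{field2} follow from \eqref{super} and \eqref{gradbar}.

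Lemma~\ref{lem:field}, with $\zeta=\bar\psi$ and $\hat\zeta=\varphi$, now shows that $\min(\psi,\bar\psi)$ is a minimizer, since it has the same boundary values as $\psi$. By \eqref{super} it cannot equal $\bar\psi$ on an open set. So $\psi\le\bar\psi$. The lower bounds follow by applying this to $\psi^\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
By Lemma~\ref{lem:barrier}(b), $n$ is continuous at the points of the axis with $\abs z>p^*$. For $w=\infty$, \cite[Theorem~12]{ABL} states that $n$ is analytic in $\overline\Omega$ except at exactly one interior point of the axis. This gives the theorem in that case, so we assume $w<\infty$. Connected components are taken in $D'$.

\medskip\noindent\textbf{Step 1.} None of the following can exist:
\begin{enumerate}
\item[(A)] a component $U$ of $\{\psi>\pi/2\}$ which does not meet $\Gamma$;
\item[(B)] a bounded component $U$ of $\{\psi<\pi/2\}$ with $U\cap\Gamma\subset\{\varphi\ge\pi/2\}$;
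\item[(C)] a component $U$ of $\{\psi<0\}$ with $U\cap\Gamma\subset\{\varphi\le\pi/2\}$, if $\psi$ is positive somewhere.
\end{enumerate}

In case (A), $U$ is bounded because $\psi\le\bar\psi$. Define $\tilde\psi=\psi$ outside $U$. In $U$, set $\tilde\psi=\pi-\psi$ in cases (A) and (B), and $\tilde\psi=-\psi$ in case (C). Then $\tilde\psi\in\mathcal X$ is locally Lipschitz, and $\mathcal D(\tilde\psi)=\mathcal D(\psi)$. Let $\psi'=\min(\tilde\psi,\varphi)$. By Lemma~\ref{lem:barrier}(a), $\mathcal D(\psi')\le\mathcal D(\psi)$.

Consider a point of $U\cap\Gamma$. If $\tilde\psi\ge\varphi$ there, the surface density of $\psi'$ is zero. Otherwise the density changes by
\[
\sin^2(\varphi+\psi)-\sin^2(\varphi-\psi)=\sin2\varphi\,\sin2\psi .
\]
In case (B) we then have $0<\pi-\varphi<\psi<\pi/2$, and in case (C) we have $0<-\psi<\varphi\le\pi/2$. In both cases the change is nonpositive.

So $\psi'$ is a minimizer. It agrees with $\psi$ on an open set, hence everywhere by analyticity. But $\psi'\neq\psi$ in $U\cap D$, because $\psi<\varphi$ there. This is a contradiction.

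As a consequence, $\{\psi<\pi/2\}$ is connected. Indeed, for large $R$ it contains the connected set $\{\varphi<\pi/2\}\cup\{r>R\}$, and any other component would be of type (B).

\medskip\noindent\textbf{Step 2.} The open southern half-axis carries at most one defect.

Call $r>1$ \emph{good} if $\int_0^\pi\big((\partial_\varphi\psi)^2\sin\varphi+\sin^2\psi/\sin\varphi\big)\,d\varphi<\infty$. Almost every $r$ is good. For good $r$, the function $\sin\psi\,\partial_\varphi\psi$ is integrable in $\varphi$. So $\psi(r,\varphi)$ has a limit $\tau(r)$ as $\varphi\to\pi$, and $\sin\tau(r)=0$. By Lemma~\ref{lem:barrier}(b), $\tau(r)\in\{0,\pi\}$. Let $d$ be the supremum of the good radii with $\tau=\pi$, and let $d=1$ if there are none. Then $d\le p^*$.

Suppose $\tau(s)=\pi$. By (A), there is a simple arc in $\{\psi>\pi/2\}$ from the point $-se_z$ to $\Gamma$. It cuts off a bounded part of $D'$. The connected unbounded set $\{\psi<\pi/2\}$ cannot enter that part. Hence
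\begin{equation}\label{hemi1}
\pi/2\le\psi\le\varphi\quad\text{near }-re_z,\qquad\text{for }1\le r<d .
\end{equation}
Next let $r>d$, and take good radii $d<s_1<r<s_2$. By connectedness, a simple arc in $D\cap\{\psi<\pi/2\}$ joins $-s_1e_z$ to $-s_2e_z$. Together with the axis, it bounds a region whose closure does not meet $\Gamma$. By (A), $\psi\le\pi/2$ in that region. Hence
\begin{equation}\label{hemi2}
\varphi-\pi\le\psi\le\pi/2\quad\text{near }-re_z,\qquad\text{for }r>d .
\end{equation}

The axis has zero capacity, so $-\Delta n=\abs{\nabla n}^2n$ holds weakly in $\Omega$. Let $r>1$ and $r\neq d$. By \eqref{hemi1} and \eqref{hemi2}, one of the functions $\pm n_3$ is nonnegative near $-re_z$, and hence superharmonic there. It is not identically zero, so it has a positive lower bound on a smaller ball. A weakly harmonic map with values in a compact subset of an open hemisphere is smooth \cite{HKW}. So $n$ is smooth near $-re_z$. On the axis, $\psi=\pi$ for $1<r<d$ and $\psi=0$ for $r>d$. The point $-de_z$ is a defect if $d>1$.

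\medskip\noindent\textbf{Step 3.} The south pole is not a defect.

Put $\phi=\psi$ if $d=1$, and $\phi=\pi-\psi$ if $d>1$. We claim that
\begin{equation}\label{pole}
\abs\phi\le C\rho\quad\text{near }-e_z .
\end{equation}
Let $h(r)=\frac1r-\frac{w}{1+w}$ and $K=\{1\le r\le r_1,\ \varphi_1\le\varphi<\pi\}$, where $h(r_1)>0$ and $\varphi_1\ge3\pi/4$. If $d>1$, we take $K$ so small that $r_1<d$ and $\phi\le\pi/2$ on $K$. Set
\[
\zeta=2\arctan\big(Mh(r)\cot(\varphi/2)\big),\qquad V=\sin t\;\nabla\log\big(h(r)\cot(\varphi/2)\big).
\]
By Step 2, $\phi\le C\rho$ on the side $r=r_1$, and $\phi<\pi$ on $K$. We can therefore choose $M\ge1/h(r_1)$ so large that $\phi<\zeta$ on the sides $r=r_1$ and $\varphi=\varphi_1$. Both $h$ and $\log\cot(\varphi/2)$ are harmonic, so
\[
\dv_xV+V\cdot\partial_tV=\frac{\sin t\cos t}{\rho^2}-\Big(\frac{h'}h\Big)^2\sin t\,(1-\cos t).
\]
Thus \eqref{field1} holds on $K$, with $\hat\zeta=\pi$.

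Let $\phi'=\min(\phi,\zeta)$ on $K$ and $\phi'=\phi$ elsewhere, and integrate \eqref{pointwise} over $K$. There is no flux through the axis. Indeed $\rho\abs Y\le C\phi^2$, and $\phi$ is bounded and tends to $0$ at each point of the open axis segment. Since $V\cdot e_r=-(1+w)\sin t$ on $\Gamma$, we get
\begin{equation}\label{gain}
\int_K\big[e(\phi)-e(\phi')\big]\ge2(1+w)\int_{\partial B}\int_{\phi'}^{\phi}\sin t\,dt .
\end{equation}

If $d>1$, the surface density is $\sin^2(\phi-(\pi-\varphi))$. It does not increase, because $\zeta\ge\pi-\varphi$ and $\phi\le\pi/2$.

If $d=1$, the density increases by $\int_{\phi'}^\phi\sin2(\varphi-t)\,dt$. This is compensated by \eqref{gain}, because
\[
\sin2(\varphi-t)\le2\sin t\qquad\text{for }0\le t\le\varphi,\quad 3\pi/4\le\varphi\le\pi .
\]
Indeed, for $t\le\pi/4$ the left side is nonpositive. For $\pi/4\le t\le\pi/2$ the right side exceeds $1$. For $t\ge\pi/2$ the left side is at most $2\sin(\varphi-t)\le2\sin t$.

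In both cases $\phi'$ corresponds to a minimizer, so $\phi'=\phi$ by analyticity. Hence $\varphi-\pi\le\phi\le\zeta$ on $K$, which proves \eqref{pole}.

\medskip\noindent\textbf{Step 4.} The two half-axes cannot both carry a defect.

Steps 2 and 3, applied to $\psi^\sigma$, cover the northern half-axis. Suppose that there is a defect on each side. By \eqref{hemi1}, $\psi\ge\pi/2$ near the south pole and $\psi\le-\pi/2$ near the north pole. Let $U_+$ be the component of $\{\psi>0\}$ at the south pole, and $U_-$ the component of $\{\psi<0\}$ at the north pole.

By (C), $U_-$ contains a point of $\Gamma$ with $\varphi>\pi/2$. By (C) applied to $\psi^\sigma$, $U_+$ contains a point of $\Gamma$ with $\varphi<\pi/2$. Going along $\Gamma$ from north to south, we therefore meet $U_-$, $U_+$, $U_-$, $U_+$ in this order. A path in $U_-$ from the first point to the third must cross a path in $U_+$ from the second point to the fourth. This is impossible.

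Finally, the degree of $n$ on $\partial B_r$ is $\frac12\big(n_3(re_z)-n_3(-re_z)\big)$. This gives the last assertions of the theorem.
\end{proof}

We turn to the two ends of the anchoring range, where less symmetry is needed.

\begin{prop}\label{prop:strong}
For $w=\infty$ there is exactly one minimizer $n_*$ with $n_*=e_r$ on $\partial B$. Let $n\in\mathcal A$ satisfy $n=e_r$ on $\partial B$, and let $n$ be invariant under a rotation $R\ne I$ about the vertical axis. Then $E_\infty(n)\ge E_\infty(n_*)$, with equality only if $n=n_*$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:barrier}(b), a minimizer with $n=e_r$ on $\partial B$ has $\psi=\varphi$ on $\Gamma$. Let $T(r)$ be the Dirichlet energy of $n(r\,\cdot)$ on $\mathbb S^2$, and let $J(r)=\int_{\mathbb S^2}\abs{\partial_rn}^2$. Then $\mathcal D(\psi)=\int_1^\infty(r^2J+T)\,dr$.

Radial changes of variable preserve $\mathcal X$. They show that $H=r^2J-T$ satisfies $H'=-2rJ$ in the sense of distributions. Hence $(rH)'=-(r^2J+T)$. Since $H$ is integrable and $n$ is smooth near $\partial B$, we obtain the Pohozaev identity
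\begin{equation}\label{poho}
\mathcal D(\psi)=\int_{\partial B}(\partial_r\psi)^2-8\pi .
\end{equation}

The minimum and the maximum of two such minimizers are again minimizers. So it suffices to compare minimizers with $\psi_1\le\psi_2\le\varphi$. On $\Gamma$ we then have $\partial_r\psi_1\le\partial_r\psi_2\le0$, and \eqref{poho} forces $\partial_r\psi_1=\partial_r\psi_2$. By Hopf's lemma, $\psi_1=\psi_2$. Call this minimizer $\psi_*$. Since $\max(\psi_*,0)$ is also a minimizer, $\psi_*\ge0$. The strong maximum principle then gives $0<\psi_*<\pi$ in $D'$.

Now let $n=(n',n_3)$ be as in the statement. On almost every horizontal circle about the axis, the mean of $n'$ is fixed by $R$, so it is zero. By Wirtinger's inequality,
\[
\int_0^{2\pi}\abs{\partial_\theta n}^2d\theta\ge\int_0^{2\pi}\abs{n'}^2d\theta .
\]
Let $\psi_\theta(\rho,z)=\arccos n_3(\rho,\theta,z)$. Then $\sin\psi_\theta=\abs{n'}$ and $\abs{\nabla\psi_\theta}\le\abs{\nabla_{\rho,z}n}$. For almost every $\theta$, the function $\psi_\theta$ belongs to $\mathcal X$ and equals $\varphi$ on $\Gamma$. Therefore
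\[
E_\infty(n)\ge\frac1{2\pi}\int_0^{2\pi}\mathcal D(\psi_\theta)\,d\theta+\int_\Omega\big(\abs{\nabla_{\rho,z}n}^2-\abs{\nabla\psi_\theta}^2\big)\ge\mathcal D(\psi_*).
\]
If equality holds, then $\psi_\theta=\psi_*$ for almost every $\theta$. The last integrand is then $\sin^2\psi_*\abs{\nabla_{\rho,z}(n'/\abs{n'})}^2$, and it vanishes. The boundary condition gives $n'/\abs{n'}=e_\rho$, so $n=n_*$.
\end{proof}

\begin{rem}\label{rem:sym}
Let $n$ minimize $E_\infty$ in all of $\mathcal A$, and suppose that $Q_n$ is invariant under $R\in O(3)$. The boundary condition shows that $n$ itself is invariant, so $Re_z=e_z$. By Proposition~\ref{prop:strong}, either $n$ is $n_*$ or its reflection, or the symmetry group of $Q_n$ contains no nontrivial rotation. In the second case this group consists of the identity and at most one vertical mirror.
\end{rem}

\begin{prop}\label{prop:weak}
If $w\le1$, then $E_w$ has exactly one minimizer in all of $\mathcal A$. It is axially symmetric and has no defect.
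\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{trace}
\int_{\partial B}(u\cdot e_r)^2\le\frac59\int_\Omega\abs{\nabla u}^2\qquad\text{for all $\mathbb R^3$-valued }u\in\mathcal H .
\end{equation}
Norms without a subscript are taken in $L^2(\mathbb S^2)$. Let $u_\ell$ be the part of degree $\ell$ of the trace of $u$. Then $\int_\Omega\abs{\nabla u}^2\ge\sum(\ell+1)\norm{u_\ell}^2$. By duality it suffices to prove that
\[
\sum_\ell\frac{\norm{(ge_r)_\ell}^2}{\ell+1}\le\frac59\norm g^2\qquad\text{for scalar }g .
\]
The left side is a rotation invariant quadratic form, so we may assume that $g$ is a spherical harmonic of degree $k$. Then $ge_r$ has parts of degrees $k-1$ and $k+1$, with squared norms $\frac{k}{2k+1}\norm g^2$ and $\frac{k+1}{2k+1}\norm g^2$. The resulting constant is $\frac12$ for $k=0$, and $\frac1{2k+1}\big(1+\frac{k+1}{k+2}\big)\le\frac59$ for $k\ge1$. This proves \eqref{trace}.

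Let $\psi$ minimize $E_w$ among the elements of $\mathcal X$ that are odd in $z$. We modify it twice on $\{z>0\}$ and extend it oddly. First replace $\psi$ by $\dist(\psi,\pi\mathbb Z)\in[0,\pi/2]$. This preserves $\mathcal D$ and does not increase the surface energy. Then replace $\psi$ by $\min(\psi,\frac w{2r})$. Since $1/r$ is harmonic, this lowers the Dirichlet integral by at least $w\int(\psi-\frac w2)_+$, where the integral is over the upper hemisphere. The surface energy grows by at most the same amount, and $\sin^2\psi$ does not increase. So we may assume that $0\le\psi\le\frac12$ for $z>0$.

The corresponding field $n$ satisfies $n_3\ge\cos\frac12$. On $\partial B$ it satisfies $z\,n_r\ge0$, where $n_r=n\cdot e_r$. It solves the Euler--Lagrange equation off the axis, and the axis has zero capacity. Hence, for every bounded $v\in\mathcal H$,
\begin{equation}\label{weak}
\int_\Omega\nabla n\cdot\nabla v=\int_\Omega\abs{\nabla n}^2\,n\cdot v+w\int_{\partial B}\big(n_r\,v\cdot e_r-n_r^2\,n\cdot v\big).
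\end{equation}
Let $n+v\in\mathcal A$, so that $2n\cdot v=-\abs v^2$, and put $u=v/n_3$. We apply \eqref{weak} first to $v$ and then to $\abs v^2e_z/n_3$:
\begin{align*}
E_w(n+v)-E_w(n)&=\int_\Omega\big(\abs{\nabla v}^2-\abs{\nabla n}^2\abs v^2\big)+w\int_{\partial B}\big(n_r^2\abs v^2-(v\cdot e_r)^2\big)\\
&=\int_\Omega n_3^2\abs{\nabla u}^2+w\int_{\partial B}\Big(\frac{z\,n_r}{n_3}\abs v^2-(v\cdot e_r)^2\Big)\\
&\ge\Big(\cos^2\frac12-\frac59\Big)\int_\Omega\abs{\nabla u}^2 .
\end{align*}
Since $\cos^2\frac12>\frac34$, the field $n$ is the unique minimizer. As $n_3>0$, its degree on spheres is zero. By Theorem~\ref{thm:count} it has no defect.
\end{proof}

It remains to describe the transition.

\begin{prop}\label{prop:jump}
There is $p_*>1$ such that, for every $w$, the defect of a minimizer satisfies $\abs p\ge p_*$. Let $w_c$ be the supremum of those $w$ for which some minimizer has no defect. Then $1<w_c<\infty$, and $E_{w_c}$ has minimizers of both kinds.
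\end{prop}

\begin{proof}
For a minimizer $n$, put
\[
\ell(n)=\Big|\int_1^\infty\deg(n,\partial B_r)\,dr\Big| .
\]
By Theorem~\ref{thm:count}, $\ell(n)=\abs p-1$ if there is a defect, and $\ell(n)=0$ otherwise. The degree is the integral of a Jacobian, so $\ell$ is continuous under strong convergence.

Suppose that minimizers $n_j$ of $E_{w_j}$ satisfy $0<\ell_j=\ell(n_j)\to0$. After a reflection, their defects $p_j$ tend to the south pole. By Proposition~\ref{prop:weak}, $w_j>1$. By Proposition~\ref{prop:compact}(b), we may assume that $w_j\to w$ and that $n_j$ converges strongly to a minimizer $n$ of $E_w$. Then $\ell(n)=0$, so $n$ has no defect and $w<\infty$.

Flatten the boundary near the south pole by the map $x\mapsto(x_1,x_2,x_3+\sqrt{1-\rho^2})$. It preserves axial symmetry, and its differential is $I+O(\rho)$. In the new coordinates, let $M_j(s)$ and $M(s)$ be the Dirichlet energies of $n_j$ and $n$ in the half-ball of radius $s$. Compare $n_j$ with the $0$-homogeneous extension of its values on the half-sphere. For almost every small $s$ this gives
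\[
M_j(s)\le(1+Cs)\,sM_j'(s)+Cs^2,
\]
with $C$ independent of $j$. Hence, with a larger $C$, the function $e^{Cs}(1+M_j(s)/s)$ is nondecreasing.

Each sphere of radius less than $\ell_j$ about $p_j$ carries degree $\pm1$, and so energy at least $8\pi$. Thus $M_j(3\ell_j)\ge3\ell_j$ for large $j$. Using the monotonicity and letting $j\to\infty$, we get
\[
\liminf_{s\to0}M(s)/s\ge1 .
\]
On the other hand, the angle $\psi$ of $n$ satisfies $\abs\psi\le C\rho$ near the pole, by \eqref{pole}. Testing \eqref{eqpsi} with $\eta^2\psi$, where $\eta$ is a cutoff at scale $s$, gives $M(s)\le Cs^3$. This contradiction proves that $p_*$ exists.

By compactness and the continuity of $\ell$, the energy $E_{w_c}$ has a minimizer with $\ell=0$. Hence $w_c<\infty$. For $w>w_c$, all minimizers have $\ell\ge p_*-1$. Letting $w\downarrow w_c$ gives a minimizer of $E_{w_c}$ with a defect. Proposition~\ref{prop:weak} then shows that $w_c>1$.
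\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Strong convergence is Proposition~\ref{prop:compact}(a). By Theorem~\ref{thm:count} the limit is smooth in $\Omega$ away from its defect, and for $w=\infty$ it is smooth up to $\partial B$. The estimates recalled at the end of Section~\ref{sec:first} therefore give the uniform convergence. Parts (i) and (ii) follow from Theorem~\ref{thm:count} and Proposition~\ref{prop:jump}.

For (iii), apply Proposition~\ref{prop:compact}(a) to the group generated by $R$. After a reflection the limit equals $e_r$ on $\partial B$, and then it is $n_*$ by Proposition~\ref{prop:strong}. For (iv), use the trivial group and Proposition~\ref{prop:weak}.
\end{proof}

\end{document}
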